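\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\check H}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pardeg}{pardeg}

\begin{document}

\title[The least rank of a maximal Cohen--Macaulay module]{Prescribing the least rank of a maximal Cohen--Macaulay module, in every characteristic}
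\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma constructed Segre products with no maximal Cohen--Macaulay (MCM) module of rank one. He conjectured that for every $N$ some complete local domain has no MCM module of rank at most $N$. We prove this in dimension three over every field, and also in mixed characteristic. When the residue field is algebraically closed, of any characteristic, we show that the least rank of an MCM module can be any prescribed positive integer. The examples are explicit normal isolated singularities. For Ma's own rings, built from a general form of degree $e$ in $n$ variables, we prove that every MCM module has rank at least $c_ne^{(n-3)/2}$, with $c_n>0$.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{MCM module} over a Noetherian local ring $R$ is a nonzero finitely generated module of depth $\dim R$. For a complete local domain $R$, let $\rho(R)$ be the least rank of an MCM module, with $\rho(R)=\infty$ if there is none. If $\dim R\le2$, the normalization shows that $\rho(R)=1$.

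\subsection*{Previous results}
Let $A=K[x_1,\dots,x_n]/(f_1,\dots,f_h)$ be a standard graded complete intersection with an isolated singularity, such that $\dim A\ge4$ and $\sum\deg f_i>n$. Ma \cite[Theorem 3.4]{Ma} proved that the completed Segre product of $A$ and $K[s,t]$ has $\rho\ge2$. He used this to disprove a conjecture of Schoutens, and he conjectured that $\rho$ is unbounded \cite[Conjecture 3.7]{Ma}.

In 2026, rings with $\rho=\infty$ were found over $\mathbb C$. Anghel \cite{An1} first excluded graded MCM modules over certain section rings. A local counterexample was proposed by Chen \cite{Ch}, and one was given by OpenAI \cite{OAI}. Anghel \cite{An2} obtained isolated singularities with $\rho=\infty$ in every dimension at least three. Anghel and Chindea \cite{AC} excluded even lim Cohen--Macaulay sequences, and gave mixed characteristic examples in every dimension at least four.

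These results settle Ma's conjecture in the settings just named. They all rest on Bogomolov's inequality in characteristic zero. They do not treat a fixed positive characteristic, or mixed characteristic in dimension three. To my knowledge, no ring with $\rho\ge3$ was known in an arbitrary prescribed characteristic $p$.

\subsection*{New results}
Fix integers $\ell\ge2$ and $b>1$ with $b\equiv1\pmod\ell$, and put $a=\ell b-1$. The numbers $\ell,a,b$ are pairwise coprime. For a ring $V$ put
\[
A_V=V[x,y,z]/(z^\ell-x^a-y^b),\qquad \deg x=\ell b,\quad\deg y=\ell a,\quad\deg z=ab .
\]
Let $K$ be any field. Let $V$ be either $K$, or a complete discrete valuation ring (DVR) with uniformizer $\pi$ and residue field $K$. Form the Segre product
\[
\Sigma=A_V\#V[s,t]=\bigoplus_{j\ge0}(A_V)_j\otimes_VV[s,t]_j ,
\]
where $V[s,t]_j$ denotes the forms of degree $j$. Let $\widehat\Sigma$ be its completion at the homogeneous maximal ideal. Define
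\[
R=\widehat\Sigma\ \text{ if }V=K,\qquad\qquad R=\widehat\Sigma/(\pi-xs^{\ell b})\ \text{ if $V$ is a DVR}.
\]
Write $\Phi_\ell$ for the $\ell$-th cyclotomic polynomial.

\begin{mainthm}\label{A}
The ring $R$ is a three-dimensional complete normal local domain. It contains $V$, has residue field $K$, and is regular on the punctured spectrum. Moreover:
\begin{enumerate}
\item If $R$ has an MCM module of rank $r$, and $240\,\ell^3r^2<b$, then $\ell$ divides $r$.
\item $R$ has an MCM module of rank $\ell\cdot\deg\Phi_\ell$. If $\Phi_\ell$ has a root in $V$, then $R$ has an MCM module of rank $\ell$.
\end{enumerate}
\end{mainthm}

The modules in (1) are not assumed to be graded. Taking $b=240\ell^5+1$ and adjoining variables gives the following.

\begin{maincor}\label{B}
For every $V$ as above, every $d\ge3$ and every $\ell\ge2$, there is a complete normal local domain of dimension $d$, containing $V$ and with residue field $K$, for which $\ell\le\rho<\infty$. If $\Phi_\ell$ has a root in $V$, then $\rho=\ell$.
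\end{maincor}

Thus Ma's conjecture holds in the smallest possible dimension over every field, including $\mathbb F_p$, and in mixed characteristic with any residue field of positive characteristic. If $K$ is algebraically closed, every positive integer is a value of $\rho$ in dimension three. In mixed characteristic, take for $V$ the Witt vectors of $K$ with a primitive $\ell$-th root of unity adjoined. The realization of all finite values appears to be new even over $\mathbb C$.

The next theorem concerns standard graded rings. For $n\ge5$ and $e>n$ these are among the rings of \cite[Theorem 3.4]{Ma}, for which $2\le\rho<\infty$ was known \cite[Remark 3.6]{Ma}.

\begin{mainthm}\label{C}
Let $K$ be an infinite field and $n\ge4$. Let $f\in K[x_1,\dots,x_n]$ be a general form of degree $e$. Then the rank $r$ of any MCM module over the completion of $\bigl(K[x_1,\dots,x_n]/(f)\bigr)\#K[s,t]$ satisfies
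\[
\bigl((n-1)\,e\,r\bigr)^2\binom{2n-2}{n-1}\ \ge\ \binom{e+n-1}{n-1}-1 .
\]
\end{mainthm}

For fixed $n$ this gives $r\ge c_ne^{(n-3)/2}$ with $c_n>0$. For $e=2n$ the bound is exponential in $n$.

Let $\pardeg R$ be the least colength of a parameter ideal. In equal characteristic, Schoutens' conjecture asks for an MCM module whose multiplicity is at most $\pardeg R$; see \cite[Conjecture 1.1]{Ma}. Ma's complete counterexamples have dimension at least five. The conjecture already fails in dimension three, by an arbitrarily large factor.

\begin{maincor}\label{D}
For every field $K$ and every $C>0$ there is a three-dimensional complete local domain $R'$ with coefficient field $K$ that has MCM modules, all of multiplicity greater than $C\cdot\pardeg R'$.
\end{maincor}

We do not decide whether $\rho=\infty$ can occur in characteristic $p$, or in mixed characteristic in dimension three.

\subsection*{Method and credits}
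To an MCM module over $R$ we attach the Hilbert quasi-polynomial $F$ of a graded module over the surface $z^\ell=x^a+y^b$. We prove that
\[
\sum_{j=1}^njF(j)\ \ge\ 0\ \ge\ \sum_{j=1}^njF(-j)\qquad\text{for all }n\ge1.
\]
The function $F$ grows very slowly, so these inequalities leave it almost no room to oscillate. But it must oscillate unless $\ell$ divides the rank.

The use of Segre products is Ma's. The auxiliary ring in Section 3 comes from the usual description of flips by $\mathbb G_m$-quotients \cite{Th}. Extending a module across an exceptional divisor is also the first step in \cite{Ch,OAI}. The construction in Section 6 is of the generalized Clifford algebra type used in \cite{HUB}. Theorem \ref{C} adapts the classical parameter count for determinantal representations. The passage to a non-normal subring in Corollary \ref{D} is in the spirit of \cite{Yh}.

We write $Q(c)_j=Q_{c+j}$, $\lambda$ for length, and $\{\tau\}=\tau-\fl\tau$. A \emph{dual module} over a ring $S$ is one of the form $Q^*=\Hom_S(Q,S)$ with $Q$ finitely generated. A regular sequence of length two on $S$ acts as a regular sequence on every dual module. In particular, dual modules over regular local rings of dimension at most two are free.

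\section{The surface singularity}

Let $K$ be any field and $A=A_K$. For a graded module $Q$ on which $x$ and $y$ act, let $\cH^0(Q)$ and $\cH^1(Q)$ be the kernel and cokernel of the \v Cech map $Q_x\oplus Q_y\to Q_{xy}$. The functor $\cH^1$ is right exact.

A finitely generated graded $A$-module $Q$ has a Hilbert quasi-polynomial $P_Q$. Serre's formula \cite[\S4.4]{BH} says that
\begin{equation}\label{serre}
P_Q(j)=\dim_K\cH^0(Q)_j-\dim_K\cH^1(Q)_j\qquad\text{for all }j\in\Z .
\end{equation}
If $Q$ has finite length, then $P_Q=0$. If $\dim Q\le1$, then $P_Q$ is periodic, and hence nonnegative on all of $\Z$.

Write $P=P_A$, and define $\alpha$ by $\omega_A\cong A(\alpha)$.

\begin{lemma}\label{surface}
The ring $A$ is a UFD, and $P(\alpha-m)=-P(m)$. Moreover
\begin{equation}\label{P}
P(m)=\fl{\frac ma}-\frac{v(m)}\ell+\varepsilon(m),
\end{equation}
where
\[
v(m)=\fl{\frac{m-1}b},\qquad \varepsilon(m)=\left\{\frac{m-1}\ell\right\}-\left\{\frac{m-1-v(m)}\ell\right\}.
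\]
\end{lemma}

\begin{proof}
A binomial $X^i\pm Y^j$ with $\gcd(i,j)=1$ is irreducible. Hence $x,y,z$ are prime elements of $A$, and $A$ is a domain by Eisenstein's criterion. The Laurent monomial $w=xy^{(b-1)/\ell}z^{-1}$ has degree $1$.

Put $L=\ell ab$. The degree of $x^iy^jz^k$ is divisible by $L$ exactly when $a\mid i$, $b\mid j$ and $\ell\mid k$. It follows that $A[1/xyz]$ is a localization of the polynomial ring $K[x^a/y^b,w]$. By Nagata's criterion, $A$ is a UFD.

By \eqref{serre} and local duality, $P(m)=\dim A_m-\dim A_{\alpha-m}$. This gives the symmetry.

The ring $A$ is free over $K[x^a,y^b]$ on the monomials $x^iy^jz^k$ with $0\le i<a$, $0\le j<b$ and $0\le k<\ell$. Their degrees are distinct modulo $L$. The one whose degree is congruent to $m$ is obtained by reducing the exponents of $w^m$ modulo $a,b,\ell$. So its degree is $m-L\kappa$, where
\[
\kappa=\fl{\frac ma}+\fl{\frac{m(b-1)}{\ell b}}+\fl{\frac{-m}\ell}.
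\]
Since $x^a$ and $y^b$ have degree $L$, we get $\dim A_m=\max(\kappa+1,0)$, and so $P(m)=\kappa+1$. Finally,
\[
\fl{\frac{m(b-1)}{\ell b}}=\fl{\frac{m-1-v(m)}\ell},\qquad 1+\fl{\frac{-m}\ell}=-\fl{\frac{m-1}\ell},
\]
and \eqref{P} follows.
\end{proof}

\section{A Gorenstein ring with degree zero part $R$}

Grade $A_V[s,t]$ by $\deg s=\deg t=-1$, so that its degree zero part is $\Sigma$. Put
\[
S=A_V[s,t]\otimes_\Sigma R,\qquad I=(x,y)S,\qquad J=(s,t)S .
\]
Then $S$ is a Noetherian $\Z$-graded ring with $S_0=R$. Let $\m$ be the maximal ideal of $R$. Since $R/\Sigma_+R=K$, we have $S/J=A=A_K$. The ideal $\fN=(x,y,z,s,t)S$ is maximal and contains every proper homogeneous ideal. We use the standard theory of such graded rings \cite[\S\S1.5, 3.6]{BH}.

\begin{lemma}\label{ring}
\begin{enumerate}
\item $S$ is a Gorenstein domain, $\dim S_\fN=4$, and $s,t,x,y$ is a regular sequence in any order. The graded canonical module is $\omega_S\cong S(\alpha+2)$.
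\item The map $A_V\to S$ is injective.
\item $\sqrt{\m S}=\sqrt{IJ}$. Locally over the punctured spectrum of $R$, the algebra $S$ is a Laurent polynomial ring in one variable of degree $-1$.
\item $R$ is a normal domain of dimension three, regular on the punctured spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The completion of $S_\fN$ is the quotient of $V[[x,y,z,s,t]]$ by $z^\ell-x^a-y^b$ and, if $V$ is a DVR, by $\pi-xs^{\ell b}$. These equations together with $s,t,x,y$ form a system of parameters of the power series ring. So $S_\fN$ is a complete intersection of dimension four with parameters $s,t,x,y$. Hence $S$ is Gorenstein, and these homogeneous elements form a regular sequence in any order.

The associated graded ring of $J$ is a polynomial ring over the domain $A$. So $S_\fN$ is a domain, and so is its subring $S$. Write $\omega_S\cong S(\beta)$. Reducing modulo $s,t$, which have degree $-1$, gives $\omega_A\cong A(\beta-2)$. Thus $\beta=\alpha+2$.

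(2) For $V=K$ this follows from $S/J=A$. If $V$ is a DVR, the kernel is a prime contained in the height one prime $\pi A_V$ of the domain $A_V$. It does not contain $\pi$, because $\pi=xs^{\ell b}\neq0$ in $S$. So it is zero.

(3) Consider the four elements $u=g\,h^{\deg g}\in\m$, with $g\in\{x,y\}$ and $h\in\{s,t\}$. In $S$ they generate an ideal with radical $\sqrt{IJ}$. Also $\m=\Sigma_+R\subset(x,y,z)S\cap J\subset\sqrt{IJ}$. This proves the first assertion. Since $R$ is a direct summand of $S$, the four elements generate an $\m$-primary ideal of $R$. In $S[1/u]$ the element $h$ is a unit of degree $-1$, so $S[1/u]=R[1/u][h^{\pm1}]$.

(4) The ring $A\#K[s,t]$ has dimension three. If $V$ is a DVR, then $\widehat\Sigma$ has dimension four and $\pi-xs^{\ell b}$ is a nonzerodivisor on it. So $\dim R=3$ in both cases.

We claim that $S_\p$ is regular for every homogeneous prime $\p\not\supset I$. Suppose first that $\p+J$ is $\fN$-primary. Then $S_j=\p_j+sS_{j+1}+tS_{j+1}$ for all large $j$. Iterating gives $S_j\subset\p+J^k$ for all $k$. By Krull's intersection theorem in $S/\p$, we get $S_j\subset\p$ for all large $j$. Then $I\subset\p$, a contradiction.

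So $\p+J$ lies in a homogeneous prime $\q\ne\fN$. The ring $S_\q/(s,t)$ is a localization of the normal ring $A$ at a prime of height at most one, so it is regular. Hence $S_\q$ is regular, and so is $S_\p$. This proves the claim.

By the claim and (3), the punctured spectrum of $R$ is regular. Since $IJ$ has grade two, $H^i_\m(R)=H^i_{IJ}(S)_0=0$ for $i\le1$. So $R$ is normal by Serre's criterion.
\end{proof}

\section{Inequalities satisfied by an MCM module}

\begin{proposition}\label{ineq}
Suppose $R$ has an MCM module of rank $r$. Then there are integers $c_1,\dots,c_r$ such that $F(j)=\sum_{i=1}^rP(j+c_i)$ satisfies
\begin{equation}\label{two}
\sum_{j=1}^njF(j)\ \ge\ 0\ \ge\ \sum_{j=1}^njF(-j)\qquad\text{for all }n\ge1 .
\end{equation}
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{vanish}
Let $\Gamma$ be a graded dual $S$-module with $H^2_\m(\Gamma_0)=0$. Then $\cH^1(\Gamma)_0=0$.
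\end{lemma}

\begin{proof}
Let $W=D(x)\cup D(y)\subset\Spec S$, and let $W'\subset W$ be the complement of the locus $s=t=0$. Since $s,t$ is a regular sequence on $\Gamma$, the restriction map
\[
\cH^1(\Gamma)=H^1(W,\Gamma)\longrightarrow H^1(W',\Gamma)
\]
is injective. By Lemma \ref{ring}(3), the target is $H^2_{\m S}(\Gamma)$. Its degree zero part is $H^2_\m(\Gamma_0)=0$.
\end{proof}

We now pass to a localized chart of the blowup of $J$. Put $\sigma=t/s$, which has degree zero. Since $s,t$ is a regular sequence, $S[\sigma]\cong S[X]/(sX-t)$. Let $B$ be the localization of $S[\sigma]$ at the polynomials in $V[\sigma]$ with nonzero image in $K[\sigma]$. Then $B$ is a Noetherian graded domain, $JB=sB$, and
\[
B/sB=A':=A_{K(\sigma)} .
\]
Let $\mathcal L=\Frac A$. The ring $S_J$ is regular of dimension two, with residue field $\mathcal L$. It is dominated by the DVR $\mathcal O=B_{sB}$, whose residue field is $\mathcal L(\sigma)$.

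Let $\Gamma$ be a graded dual $S$-module. Then $\Gamma_J$ is free. A \emph{model} of $\Gamma$ is a graded dual $B$-module $E$ with a degree-preserving $S$-linear map $\Gamma\to E$ that induces an isomorphism $\Gamma\otimes_S\mathcal O\cong E\otimes_B\mathcal O$. If $E=\Hom_B(Q,B)$, then $E/sE$ embeds in $\Hom_B(Q,A')$. So $E/sE$ is torsion-free over $A'$. Hilbert functions of $A'$-modules are taken over $K(\sigma)$.

\begin{lemma}\label{sum}
Let $\Gamma$ be a graded dual $S$-module with $\cH^1(\Gamma)_0=0$. Let $E$ be a model of $\Gamma$, and put $G=E/sE$. Then
\[
\sum_{m=0}^{n-1}(m+1)P_G(m)\ge0\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Put $\Gamma^{(m)}=\Gamma\cap J^m\Gamma_J$. For $m\geq1$ this is the $J$-primary component of $J^m\Gamma$, so it is a graded submodule. The quotient $Q_m=\Gamma^{(m)}/\Gamma^{(m+1)}$ is a finitely generated torsion-free graded $A$-module.

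The Euler characteristic $\lambda(\cH^0(-)_0)-\lambda(\cH^1(-)_0)$ is additive. By right exactness, $\cH^1(\Gamma/\Gamma^{(n)})_0=0$. Thus \eqref{serre} gives
\[
\sum_{m=0}^{n-1}P_{Q_m}(0)=\lambda\bigl(\cH^0(\Gamma/\Gamma^{(n)})_0\bigr)\ge0 .
\]
It remains to show that $P_{Q_m}(0)\le(m+1)P_G(m)$.

The image of $\Gamma^{(m)}$ in $E$ lies in $E\cap s^m(E\otimes\mathcal O)$. This intersection is $s^mE$, because $G$ is torsion-free. Division by $s^m$ therefore gives a degree-preserving $A$-linear map $Q_m\to G(m)$. Put $U=\Gamma_J/J\Gamma_J$. Since $\Gamma_J$ is free, the induced map on generic fibres is
\[
\bigoplus_{k=0}^mU\,s^{m-k}t^k\longrightarrow U\otimes_{\mathcal L}\mathcal L(\sigma),\qquad u\,s^{m-k}t^k\longmapsto u\otimes\sigma^k .
\]

Let $\Omega=K(\sigma_0,\dots,\sigma_m)$, with independent variables $\sigma_i$. Let $G_i=G\otimes_{K(\sigma)}\Omega$, formed using $\sigma\mapsto\sigma_i$. We obtain a map of graded $A_\Omega$-modules
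\[
Q_m\otimes_K\Omega\longrightarrow\bigoplus_{i=0}^mG_i(m).
\]
At the generic point it is the identity of $U$ tensored with the Vandermonde matrix $(\sigma_i^k)$, so it is an isomorphism there. Its source is torsion-free. Hence it is injective, and its cokernel has dimension at most one. The quasi-polynomial of the cokernel is nonnegative at $0$. This is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
Let $M$ be an MCM module of rank $r$, and put
\[
\Gamma=(M\otimes_RS)^{**},\qquad \Gamma'=\Hom_S(\Gamma,\omega_S)=\Gamma^*(\alpha+2).
\]

\emph{Step 1: Lemma \ref{vanish} applies to $\Gamma$ and $\Gamma'$.}
The module $M$ is locally free on the punctured spectrum. By Lemma \ref{ring}(3), $\Gamma$ has rank $r$, and $M\to\Gamma_0$ is an isomorphism on the punctured spectrum. Since $M$ has depth at least two and $\Gamma_0$ is torsion-free, $M=\Gamma_0$.

The ideals $I$ and $J$ each have two generators. So the Mayer--Vietoris sequence gives $H^3_{IJ}(\Gamma)\cong H^4_{I+J}(\Gamma)$. In degree zero this reads $H^3_\m(M)\cong H^4_\fN(\Gamma)_0$. Since $S_0$ is complete, graded local duality \cite[Theorem 3.6.19]{BH} identifies the Matlis dual over $R$ of $H^4_\fN(\Gamma)_0$ with $\Hom_S(\Gamma,\omega_S)_0=\Gamma'_0$.

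On the other hand, write $R$ as a quotient of a complete regular local ring $T$. The Matlis dual of $H^3_\m(M)$ is $\Ext_T^{\dim T-3}(M,T)$. This module is Cohen--Macaulay of dimension three \cite[Theorem 3.3.10]{BH}. So both $\Gamma_0$ and $\Gamma'_0$ are MCM, and
\[
\cH^1(\Gamma)_0=\cH^1(\Gamma')_0=0 .
\]

\emph{Step 2: dual models.}
Put $E'=\Hom_B(\Gamma\otimes_SB,B)$ and $E=\Hom_B(E',B)$. Since $\Gamma_J$ is free, the natural maps make $E$ a model of $\Gamma$ and $E'(\alpha+2)$ a model of $\Gamma'$. Put $G=E/sE$ and $G'=E'/sE'$.

Let $\p$ be a nonmaximal homogeneous prime of $A'$, regarded as a prime of $B$. Then $B_\p$ is regular of dimension at most two. So $E_\p$ and $E'_\p$ are free and dual to each other. It follows that the natural graded map $G'\to\Hom_{A'}(G,A')$ has kernel and cokernel of finite length.

Filter $G$ by graded submodules with $r$ torsion-free quotients of rank one. Since $A'$ is a UFD, the $i$-th quotient is a submodule of finite colength in some $A'(d_i)$. These quotients are locally free on the punctured spectrum of $A'$, so dualizing the filtration is exact there. Therefore
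\[
P_G(m)=\sum_iP(m+d_i),\qquad P_{G'}(m)=\sum_iP(m-d_i).
\]
The symmetry in Lemma \ref{surface} now gives
\[
P_{G'(\alpha+2)}(m)=\sum_iP(m+\alpha+2-d_i)=-P_G(-m-2).
\]

Set $F(j)=P_G(j-1)$, so that $c_i=d_i-1$. Lemma \ref{sum} for $\Gamma$ is the left inequality of \eqref{two}. Lemma \ref{sum} for $\Gamma'$ is the right one.
\end{proof}

\section{The inequalities force divisibility}

Theorem \ref{A}(1) follows from Proposition \ref{ineq} and the next statement.

\begin{proposition}\label{num}
Suppose $F(j)=\sum_{i=1}^rP(j+c_i)$ satisfies \eqref{two} and $\ell\nmid r$. Then $b\le240\,\ell^3r^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a periodic approximation.}
For real $\tau$ put
\[
\psi(\tau)=\sum_{i=1}^r\left(\fl{\frac\tau\ell+\frac{c_i}a}-\frac1\ell\fl{\tau+\frac{c_i-1}b}\right).
\]
We have $1/a-1/(\ell b)=1/(a\ell b)$. So \eqref{P} gives
\begin{equation}\label{approx}
F(j)=\psi(j/b)+\sum_i\eta_i(j)+\sum_i\varepsilon(j+c_i),
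\end{equation}
where
\[
\eta_i(j)=\fl{\frac{j+c_i}a}-\fl{\frac{j+c_i}a-\frac j{a\ell b}} .
\]

The step function $\psi$ has period $\ell$, with at most $r(\ell+1)$ jumps in each period. Let $\mu$ be its mean. Choose $\theta\in\{1,-1\}$ with $\theta\mu\le0$, and put
\[
g(\tau)=\theta\bigl(\psi(\theta\tau)-\mu\bigr).
\]
Then $g$ has period $\ell$ and mean zero. Each of the $r$ summands of $\psi$ differs from its mean by at most $\frac12+\frac1{2\ell}$, so $|g|\le r$. On an interval of length less than $2\ell$, the total variation of $g$ is at most $4r$.

\emph{Step 2: a negative integral.}
We have $\psi(\tau+1)-\psi(\tau)\in\Z-r/\ell$. Since $\ell\nmid r$, it follows that
\[
|g(\tau+1)-g(\tau)|\ge1/\ell\qquad\text{for every }\tau .
\]
So the subset of $\mathbb R/\ell\Z$ on which $|g|\ge1/(2\ell)$ has measure at least $\ell/2$. Up to finitely many points, it is a disjoint union of at most $r(\ell+1)$ arcs on which $g$ is constant.

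Let $g_1$ be the continuous periodic primitive of $g$ with mean zero, and let $-\delta$ be its minimum. On one of these arcs, of length $\xi$, the function $g_1+\delta$ is nonnegative and affine, with slope of absolute value at least $1/(2\ell)$. Its integral over the arc is therefore at least $\xi^2/(4\ell)$. By the Cauchy--Schwarz inequality,
\[
\ell\delta=\int_0^\ell(g_1+\delta)\ \ge\ \frac1{4\ell}\cdot\frac{(\ell/2)^2}{r(\ell+1)}\ \ge\ \frac1{24r}.
\]
Choose $T\in[\ell,2\ell)$ with $g_1(T)=-\delta$. Integrating by parts and using $\int_0^\ell g_1=0$, we get
\begin{equation}\label{neg}
\int_0^T\tau g(\tau)\,d\tau=-T\delta-\int_\ell^Tg_1\ \le\ -T\delta+(T-\ell)\delta\ \le\ -\frac1{24r}.
\end{equation}

\emph{Step 3: error terms.}
Put $n=\fl{bT}$, so that $1\le n<2\ell b$.

(i) On $[0,T]$ the function $\tau g(\tau)$ has absolute value at most $2\ell r$. Its total variation is at most $Tr+4Tr\le10\ell r$. Comparing its integral with the Riemann sum of mesh $1/b$ gives
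\[
\left|\frac1{b^2}\sum_{j=1}^nj\,g(j/b)-\int_0^T\tau g(\tau)\,d\tau\right|\le\frac{12\ell r}b .
\]

(ii) For $1\le j\le n$ we have $j/(a\ell b)<2/a$. Hence $|\eta_i(\theta j)|\le1$, and $\eta_i(\theta j)$ vanishes outside at most two residue classes of $j$ modulo $a$. As $n\le3a$, it is nonzero for at most six values of $j$. Thus
\[
\frac1{b^2}\sum_i\left|\sum_{j=1}^nj\,\eta_i(\theta j)\right|\le\frac{12\ell r}b .
\]

(iii) We have $|\varepsilon|<1$, and $\varepsilon$ sums to zero over any $\ell$ consecutive integers on which $v$ is constant. The range $1\le j\le n$ splits into at most $2\ell+1$ intervals on which $v(\theta j+c_i)$ is constant. So for $1\le k\le n$,
\[
\left|\sum_{j=k}^n\varepsilon(\theta j+c_i)\right|\le(2\ell+1)(\ell-1)\le2\ell^2 .
\]
Summing over $k$ and $i$ gives
\[
\frac1{b^2}\sum_i\left|\sum_{j=1}^nj\,\varepsilon(\theta j+c_i)\right|\le\frac{4\ell^3r}b .
\]

Now combine \eqref{two}, \eqref{approx}, the inequality $\theta\mu\le0$, \eqref{neg} and (i)--(iii). Since $\ell\geq2$,
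\[
0\ \le\ \frac1{b^2}\sum_{j=1}^nj\,\theta F(\theta j)\ \le\ -\frac1{24r}+\frac{(24\ell+4\ell^3)r}b\ \le\ -\frac1{24r}+\frac{10\ell^3r}b .
\]
Hence $b\le240\,\ell^3r^2$.
\end{proof}

\section{Existence of MCM modules, and the corollaries}

\begin{proof}[Proof of Theorem \ref{A}]
The properties of the ring $R$ are in Lemma \ref{ring}, and (1) has been proved. We prove (2).

If $\Phi_\ell$ has a root $\zeta\in V$, put $V'=V$. In general one may take $V'=V[\zeta]/(\Phi_\ell(\zeta))$. Let $k$ be the rank of the free $V$-module $V'$. Consider the skew polynomial ring
\[
N=V'\langle X,Y\rangle/(YX-\zeta XY),\qquad\deg X=b,\quad\deg Y=a .
\]
The elements $X^\ell$ and $Y^\ell$ are central. Also $Y^bX^a=\zeta^{ab}X^aY^b$, and $ab$ is prime to $\ell$. For $0<i<\ell$, the Gaussian binomial coefficient $\binom\ell i_q$ is divisible by $\Phi_\ell(q)$ in $\Z[q]$. So the $q$-binomial theorem gives
\[
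(X^a+Y^b)^\ell=X^{a\ell}+Y^{b\ell}.
\]
Let $x,y,z$ act on $N$ by left multiplication by $X^\ell$, $Y^\ell$ and $X^a+Y^b$. This makes $N$ a graded $A_V$-module.

As a graded $V[x,y]$-module, $N$ is a direct sum of $k$ copies of the commutative polynomial ring $V[X,Y]$. So it has rank $k\ell^2$ over $V[x,y]$, and rank $k\ell$ over $A_V$.

Both $\Sigma$ and $V[X,Y]\#V[s,t]$ are finite extensions of $\Sigma'=V[x,y]\#V[s,t]$. The ring $V[X,Y]\#V[s,t]$ is the $V$-algebra of a normal affine monoid, so it is Cohen--Macaulay by Hochster's theorem \cite{Ho}. Over $\Sigma'$, the module $N\#V[s,t]$ is a direct sum of $k$ copies of this ring. Hence its completion is an MCM $\widehat\Sigma$-module.

If $V$ is a DVR, then $\pi-xs^{\ell b}$ is a parameter of $\widehat\Sigma$, so it is regular on this module. In both cases, therefore,
\[
(N\#V[s,t])\otimes_\Sigma R=(N\otimes_{A_V}S)_0
\]
is an MCM $R$-module. By Lemma \ref{ring}(2) and (3), its rank is $k\ell$.
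\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Take $b=240\ell^5+1$. Theorem \ref{A}(1) excludes all ranks less than $\ell$, and Theorem \ref{A}(2) gives the upper bounds. This settles $d=3$.

For $d>3$ take the normal domain $\widetilde R=R[[t_1,\dots,t_{d-3}]]$. If $M$ is MCM over $R$, then $M\otimes_R\widetilde R$ is MCM of the same rank. Conversely, let $\widetilde M$ be MCM over $\widetilde R$, and put $\p=(t_1,\dots,t_{d-3})$. Then $\widetilde M/\p\widetilde M$ is MCM over $R$. It has the same rank as $\widetilde M$, because $\widetilde M_\p$ is free over the regular ring $\widetilde R_\p$. So $\rho(\widetilde R)=\rho(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Take $V=K$, and choose $R$ as in Theorem \ref{A} with $\rho(R)\ge2C$. Let $\q=(u_1,u_2,u_3)$ be a parameter ideal, of multiplicity $e(\q)$. Put
\[
R'=K+\q^k,\qquad \q_k=(u_1^k,u_2^k,u_3^k)R .
\]
The ring $R$ is finite over $K[[u_1^k,u_2^k,u_3^k]]\subset R'$. So $R'$ is a complete Noetherian local domain with maximal ideal $\q^k$, and MCM $R$-modules are MCM over $R'$.

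The two rings have the same punctured spectrum. An MCM $R'$-module $M$ equals its module of sections on that scheme. So $M$ is an $R$-module, and it is MCM over $R$. Its multiplicity over $R'$ is
\[
e(\q^k,M)=k^3e(\q)\operatorname{rank}M\ \ge\ 2Ck^3e(\q).
\]

The parameter ideal $(u_1^k,u_2^k,u_3^k)R'$ contains $\q_k\q^k$. Lech's formula \cite[Theorem 14.12]{Mat} says that $\lambda(R/\q_k)/k^3\to e(\q)$. Hence
\[
\pardeg R'\le\lambda(R/\q_k\q^k)\le\lambda(R/\q_k)+3\lambda(R/\q^k)=\bigl(\tfrac32+o(1)\bigr)k^3e(\q).
\]
For large $k$ this is less than $2k^3e(\q)$.
\end{proof}

\section{Standard graded Segre products: proof of Theorem \ref{C}}

The notation in this section is independent of the previous ones. After scaling, a general form of degree $e$ is monic in $x_n$. Such forms are the points of an affine space $\mathcal H$ of dimension $\binom{e+n-1}{n-1}-1$.

Let $f\in\mathcal H(K)$ define a smooth hypersurface. Put
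\[
A=K[x_1,\dots,x_n]/(f),\qquad\Sigma=A\#K[s,t],\qquad R=\widehat\Sigma .
\]
Then $\Sigma$ is a standard graded domain of dimension $n$ and multiplicity $(n-1)e$. The ring $R$ is a domain, since its associated graded ring is $\Sigma$. Define $u_0,\dots,u_{n-1}\in\Sigma_1$ by
\[
\sum_iu_iw^i=(t+sw)(x_1+x_2w+\dots+x_{n-1}w^{n-2}).
\]
These elements have no common zero on $\Proj A\times\mathbb P^1$. So $\Sigma$ is finite of rank $(n-1)e$ over the polynomial ring $\Lambda=K[u_0,\dots,u_{n-1}]$. Let $\fu$ be the maximal ideal of the completion $\widehat\Lambda$.

Let $M$ be an MCM $R$-module of rank $r$. It is free over $\widehat\Lambda$, of rank $\nu=(n-1)er$. Fix a basis, and let $\Theta$ be the matrix of multiplication by $x_ns$. We show that a truncation of $\Theta$, in degree independent of $e$, determines $f$ up to finitely many choices.

\smallskip
\emph{Step 1: the entries of $\Theta^k$ lie in $\fu^{k+2-n}$.} Here nonpositive powers of $\fu$ mean $\widehat\Lambda$.

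By the K\"unneth formula \cite{GW}, the top local cohomology of $\Sigma$ in degree $j$ is
\[
H^{n-1}_{A_+}(A)_j\otimes_KH^2_{(s,t)}(K[s,t])_j .
\]
This vanishes for $j>-2$. Its graded dual is $\Hom_\Lambda(\Sigma,\Lambda(-n))$. So every nonzero homogeneous $\Lambda$-linear map $\Sigma\to\Lambda$ has degree at least $2-n$. After completion, every $\widehat\Lambda$-linear map $R\to\widehat\Lambda$ sends $\Sigma_k$ into $\fu^{k+2-n}$. Apply this to the maps $g\mapsto\phi(gm)$, where $m$ is a basis vector of $M$ and $\phi$ is a coordinate function.

\smallskip
\emph{Step 2: truncation.}
Write $\det(1-w\Theta)=\sum_k\gamma_kw^k$. This is the $r$-th power of the corresponding determinant for multiplication by $x_ns$ on $\Sigma\otimes_\Lambda\Frac\Lambda$. Computing in a homogeneous basis shows that $\gamma_k\in\Frac\Lambda$ is homogeneous of degree $k$. It is integral over $\Lambda$, so it lies in $\Lambda$.

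Let $\Theta'$ be the part of $\Theta$ of degree at most $n-1$, and put $\Delta=\Theta'-\Theta$. The entries of $\Delta$ lie in $\fu^n$. By Step 1, those of $\Theta^k\Delta$ lie in $\fu^{k+2}$. We have
\[
\det(1-w\Theta')=\det(1-w\Theta)\cdot\det\Bigl(1-\sum_{k\ge0}w^{k+1}\Theta^k\Delta\Bigr).
\]
In the last factor, the coefficient of $w^j$ lies in $\fu^{j+1}$ for every $j\ge1$. So the coefficient of $w^k$ in $\det(1-w\Theta')$ is congruent to $\gamma_k$ modulo $\fu^{k+1}$. Equivalently,
\[
\chi(u,w):=\det(w-\Theta)
\]
is the homogeneous component of degree $\nu$ of the polynomial $\det(w-\Theta')\in K[u,w]$.

\smallskip
\emph{Step 3: counting parameters.}
By the Cayley--Hamilton theorem, $\chi(u,x_ns)=0$ in $\Sigma$. Apply the homomorphism $\Sigma\to A$ given by $s\mapsto1$ and $t\mapsto0$. It shows that $f$ divides $\chi(0,x_1,\dots,x_{n-1},x_n)$.

Let $\mathcal M_\nu$ be the affine space of $\nu\times\nu$ matrices whose entries are polynomials of degree at most $n-1$ in $x_1,\dots,x_{n-1}$. Its dimension is $\nu^2\binom{2n-2}{n-1}$. For $D\in\mathcal M_\nu$, let $\Psi(D)$ be the homogeneous component of degree $\nu$ of $\det(x_n-D)$. It is monic in $x_n$. By Step 2, $f$ divides $\Psi(D)$ for $D=\Theta'(0,x_1,\dots,x_{n-1})$.

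The set
\[
Z_\nu=\{(D,f)\in\mathcal M_\nu\times\mathcal H: f\text{ divides }\Psi(D)\}
\]
is closed, since it is defined by the vanishing of a remainder. Its fibres over $\mathcal M_\nu$ are finite, by unique factorization. So $\dim Z_\nu\le\dim\mathcal M_\nu$.

Only finitely many $\nu$ satisfy $\dim\mathcal M_\nu<\dim\mathcal H$. For each of them, remove from $\mathcal H$ the closure of the image of $Z_\nu$. Remove the singular hypersurfaces as well. What remains is a dense open set. For $f$ in this set, every MCM module satisfies $\dim\mathcal M_\nu\ge\dim\mathcal H$ with $\nu=(n-1)er$. This is the asserted inequality. \qed

\end{document}
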